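# Universality for transversal squares of Hamilton cycles, bounded degree graphs and trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbf G=\{G_1,\dots,G_m\}$ be a collection of graphs on the same $n$ vertices. We prove that if each $G_i$ has minimum degree at least $(2/3+o(1))n$, then $\mathbf G$ contains the square of a Hamilton cycle in every colour pattern: one may prescribe, for each edge, the graph from which it is taken. We also prove that minimum degree $(\Delta/(\Delta+1)+o(1))n$ forces every pattern of every $n$-vertex graph of maximum degree $\Delta$, and that $(1/2+o(1))n$ forces every pattern of every bounded degree spanning tree. All three constants are optimal.

## 1. Introduction

Dirac's theorem says that minimum degree $n/2$ forces a Hamilton cycle in an $n$-vertex graph. Three of its best-known descendants concern richer spanning subgraphs. Pósa conjectured that minimum degree $2n/3$ forces the square $C_n^2$ of a Hamilton cycle, and Seymour that $kn/(k+1)$ forces the $k$-th power. Komlós, Sárközy and Szemerédi [15] proved this for large $n$. The same authors [14] showed that $(1/2+o(1))n$ forces every bounded degree spanning tree. Finally, Bollobás and Eldridge [1] and Catlin [5] conjectured that $(\Delta n-1)/(\Delta+1)$ forces every $n$-vertex graph of maximum degree $\Delta$. Lin and Yang [16] recently proved this for fixed $\Delta$ and large $n$.

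### 1.1. Transversal embedding

Let $\mathbf G=\{G_1,\dots,G_m\}$ be graphs on a common vertex set, thought of as colours, and put $\delta(\mathbf G)=\min_i\delta(G_i)$. A *transversal* copy of $H$ takes its edges from distinct members of $\mathbf G$. Joos and Kim [12] extended Dirac's theorem to transversals. Asymptotic results followed for trees and factors [18], powers of Hamilton cycles [9] and graphs of small bandwidth [6]. In all of these, the proof is free to decide which edge receives which colour.

### 1.2. Pattern embedding

Bowtell, Morris, Pehova and Staden [2] asked what happens without this freedom. A *colour pattern* of $H$ is a map $\chi:E(H)\to[m]$. We say that $\mathbf G$ *contains* it if there is a copy of $H$ in which each edge $e$ lies in $G_{\chi(e)}$.

They proved that $\delta(\mathbf G)\ge(1/2+o(1))n$ forces every pattern of a Hamilton cycle, and raised the corresponding questions for bounded degree trees and for powers of Hamilton cycles. Heath, Hyde, Morrison and Ogden [10] showed that $(1-1/(2k)+o(1))n$ suffices for the $k$-th power. For squares, this places the threshold between $2n/3$ and $3n/4$, asymptotically. Optimal bounds for patterns of clique factors are due to Montgomery, Müyesser and Pehova [18].

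### 1.3. Main results

We show that prescribing the colours costs nothing, asymptotically, in Pósa's conjecture. In the next three theorems, $\alpha>0$ and $\Delta\in\mathbb N$ are fixed, $n$ is sufficiently large, and $\mathbf G$ is any graph collection on $n$ vertices.

**Theorem 1.1.** *If $\delta(\mathbf G)\ge(2/3+\alpha)n$, then $\mathbf G$ contains every colour pattern of the square of a Hamilton cycle.*

The same is true of the other two classical thresholds.

**Theorem 1.2.** *If $\delta(\mathbf G)\ge\big(\frac{\Delta}{\Delta+1}+\alpha\big)n$, then $\mathbf G$ contains every colour pattern of every $n$-vertex graph of maximum degree at most $\Delta$.*

**Theorem 1.3.** *If $\delta(\mathbf G)\ge(1/2+\alpha)n$, then $\mathbf G$ contains every colour pattern of every $n$-vertex tree of maximum degree at most $\Delta$.*

Theorem 1.2 gives an asymptotically optimal answer to the general problem of [2] for the class of graphs of given maximum degree. Theorem 1.3 answers the question in [2] about trees.

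We prove all three in a directed form. Digraphs have no loops, and $\delta^0(D)$ is the smallest in- or outdegree of $D$.

**Theorem 1.4.** *For all $\alpha>0$ and $\Delta\in\mathbb N$ there is $n_0$ such that the following holds for $n\ge n_0$. Let $H$ be an $n$-vertex graph of maximum degree at most $\Delta$, and suppose that*

- **(S)** *$H=C_n^2$ and $r=2$, or*
- **(D)** *$r=\Delta$, or*
- **(T)** *$H$ is a tree and $r=1$.*

*Orient $H$ arbitrarily. For each arc $e$, let $D_e$ be a digraph on a common $n$-set $V$ with $\delta^0(D_e)\ge\big(\frac r{r+1}+\alpha\big)n$. Then there is a bijection $\varphi:V(H)\to V$ such that $\varphi(p)\varphi(p')\in D_e$ for every arc $e=pp'$.*

Theorems 1.1–1.3 follow by letting $D_e$ be $G_{\chi(e)}$ with each edge replaced by two opposite arcs.

### 1.4. Tightness

The constants cannot be lowered even when $m=1$. The graph $C_n^2$ has independence number $\lfloor n/3\rfloor$. A disjoint union of copies of $K_{\Delta+1}$ and at most one smaller clique has independence number $\lceil n/(\Delta+1)\rceil$. Neither is contained in the graph obtained from $K_n$ by deleting all edges inside a set with one vertex more than that number. For trees, take two disjoint cliques of nearly equal size.

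### 1.5. Related results

When all the $D_e$ coincide, case (S) gives an asymptotic answer for $k=2$ to a question of Treglown [19] on powers of Hamilton cycles in digraphs; see also [8]. For one particular orientation, the reverse square, this was shown by Zhang, Wang and Yan [20].

Our proofs are related to the fractional packing of correspondence colourings, introduced by Cambie, Cames van Batenburg, Davies and Kang [4]. There, each edge forbids a matching between two lists, and one seeks a random colouring with uniform marginals. Cambie and Cames van Batenburg [3] showed that lists of size $k+1$ suffice for graphs of pathwidth $k$. Our central lemma extends their result, for squares of paths, from matchings to arbitrary forbidden graphs of the same relative degree.

### 1.6. Proof strategy

We follow the outline of [2]: an absorber built on a template of Montgomery [17], an almost spanning embedding, and connections through a reservoir. The main work is to find random embeddings of small pieces of $H$ which use all vertices equally often.

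For squares we introduce a *capacity* for sets of pairs of vertices, and show that it never decreases as a squared path is extended. This inequality yields both the almost spanning embedding and the connections. For Theorem 1.2 we combine a random ordering with a fixed point theorem.

### 1.7. Organisation

Section 2 contains preliminaries. We state the main lemmas in Section 3 and deduce Theorem 1.4 in Section 4. The lemmas are proved in Sections 5–7, and Section 8 lists open problems.

## 2. Notation and preliminaries

We work throughout in the setting of Theorem 1.4, and assume that $\alpha\le1/10$. Hierarchies of constants are chosen from right to left, and inessential rounding is ignored.

Vertices of $H$ are called *positions*. For a set $P$ of positions, $N(P)$ is the set of their neighbours and $N[P]=P\cup N(P)$. If $e=pp'$ is an arc and $uu'\notin D_e$, then $u$ at $p$ and $u'$ at $p'$ *conflict*; otherwise they are *compatible*. A *partial embedding* is an injection from a set of positions to $V$ that creates no conflict. Positions in its domain are *embedded*.

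A *forbidden set* is the complement of an in- or out-neighbourhood in some $D_e$. There are at most $\Delta n^2$ of them. A nonempty set $U\subseteq V$ is *$\eta$-good* if
$$|U\cap N|\le\Big(\frac1{r+1}-\eta\Big)|U|\qquad\text{for every forbidden set }N.$$
Thus $V$ is $\alpha$-good.

**Lemma 2.1.** *Let $1/n\ll\eta,1/\Delta$ and let $U$ be $\eta$-good.*

1. *Deleting at most $\eta|U|/2$ vertices from $U$ leaves an $\eta/2$-good set.*
2. *A uniformly random subset of $U$ of any given size at least $\log^2n$ is $\eta/2$-good with probability at least $1-n^{-3}$.*
3. *Let $\varphi$ be a partial embedding avoiding $U$. Let $p_1,\dots,p_t$ be unembedded positions, where $t\le\eta|U|$. Suppose each $p_i$ has at most $r+1$ neighbours that are embedded or precede it. Then $\varphi$ extends to $p_1,\dots,p_t$ using vertices of $U$.*

*Proof.* Part 1 is immediate. Part 2 follows from Hoeffding's inequality for sampling without replacement [11] and a union bound. For part 3, any $r+1$ forbidden sets leave at least $2\eta|U|$ vertices of $U$ uncovered, so we can choose greedily. ∎

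The next lemma isolates the idea behind the random path-building algorithm of [2].

**Lemma 2.2.** *Let $1/n\ll\varepsilon,1/K,\eta,1/\Delta$. Let $U_1,\dots,U_K$ be disjoint $\eta$-good sets of size $M\ge n/(4K)$. At each step of a random process, one vertex is removed from each of some predetermined sets $U_j$. Suppose that, given the previous steps, each removed vertex is uniformly distributed on what remains of its set. Suppose also that no set loses more than $(1-\varepsilon)M$ vertices. Then with positive probability, what remains of every set is $\eta/2$-good at all times.*

*Proof.* Each set loses its vertices in a uniformly random order. So at any given time, what remains of it is a uniformly random subset of a fixed size at least $\varepsilon M$. At most $n$ such subsets arise, and Lemma 2.1(2) applies to each. ∎

We also use Kakutani's theorem [13]. It states that if $\Psi$ assigns to each point of a nonempty compact convex set $C\subseteq\mathbb R^d$ a nonempty convex subset of $C$, and $\Psi$ has closed graph, then $\theta\in\Psi(\theta)$ for some $\theta\in C$.

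## 3. Main lemmas and proof overview

Fix constants
$$0<1/n\ll1/K\ll\varepsilon\ll\gamma\ll\beta\ll\alpha,1/\Delta,$$
and put $h=\lfloor\beta n\rfloor$ and $s=\lfloor\gamma n\rfloor$. We leave a set $P$ of positions empty until the end, and then use it to absorb the unused part of a reservoir $Z$.

**Lemma 3.1 (Absorption).** *Let $P$ be a set of $303h$ positions at pairwise distance at least $4$, and let $Z\subseteq V$ have size $h+s$. Then there are a partial embedding $\varphi$ with domain $N(P)$ and a set $A$ of $302h$ vertices with the following properties. The sets $A$, $Z$ and the image of $\varphi$ are disjoint. For every $Z'\subseteq Z$ of size $h$, some extension of $\varphi$ maps $P$ onto $A\cup Z'$.*

**Lemma 3.2 (Completion).** *There is a set $P$ of $303h$ positions at pairwise distance at least $4$ for which the following holds. Let $\varphi$ be a partial embedding with domain $N(P)$. Let $U,Z$ be disjoint $\alpha/2$-good sets avoiding its image, with $|Z|=h+s$ and $|U|=n-|N[P]|-s$. Then $\varphi$ extends to an embedding of $H-P$ that uses all of $U$ and $s$ vertices of $Z$.*

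For squares, Lemma 3.2 rests on two statements about the following objects. A *$q$-chain* consists of finite sets $V_1,\dots,V_L$, each carrying a measure $\mu$ of total mass $q$ that is positive on every point. For $1\le j-i\le2$ there is a conflict relation between $V_i$ and $V_j$, in which each point of either set conflicts with a subset of measure at most $1$ of the other. A *walk* is a sequence of points $x_i\in V_i$ with no conflicts.

**Lemma 3.3 (Uniform marginals).** *Every $3$-chain has a probability distribution on its walks such that $\mathbb P(x_i=x)=\mu(x)/3$ for all $i$ and all $x\in V_i$.*

**Lemma 3.4 (Connection).** *Let $0<\eta\le1/10$ and $L\ge400/\eta+3$. In a $(3+\eta)$-chain of length $L$, any compatible $x_1,x_2$ and any compatible $x_{L-1},x_L$ lie on a common walk.*

It is natural to try to prove Lemma 3.3 by giving every consecutive pair a joint density at most $1/6$ with respect to $\mu\times\mu$. This is what happens for correspondence colourings [3], but it is impossible in general (compare [7]). Suppose that the conflicts form a $1$-regular graph between subsets of measure $5/2$. Uniform marginals force probability at least $2/3$ onto the compatible pairs between these subsets. Those pairs have measure $15/4$, and $15/24<2/3$. We get around this by showing that the conflicts at distance two cannot fully exploit a set whose measure is not an integer.

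The other two cases use the following lemmas.

**Lemma 3.5 (Bounded degree cover).** *Assume (D), and let $1/n\ll\varepsilon,\eta,1/r$. Let $\varphi$ be a partial embedding, $J$ a set of unembedded positions, and $U$ an $\eta$-good set avoiding the image of $\varphi$, with $|J|=|U|\ge n/2$. Suppose that at most $\eta|J|/10$ positions of $J$ have an embedded neighbour. Then $\varphi$ extends to all but at most $\varepsilon n$ positions of $J$, using vertices of $U$.*

**Lemma 3.6 (Rooted trees).** *Assume (T). For every $\eta>0$ there is $\ell=\ell(\eta)$ for which the following holds. Let $S$ be a rooted subtree of $H$, and place a vertex $v$ at a neighbour of the root outside $S$. Let $W_p$, for $p\in S$, be disjoint $\eta$-good sets avoiding $v$. Then there is a random embedding of $S$, compatible with $v$, that maps each $p$ into $W_p$, and under which the image of each $p$ of depth at least $\ell$ is uniform on $W_p$.*

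## 4. Proof of main result

*Proof of Theorem 1.4.* Take $P$ from Lemma 3.2. By Lemma 2.1(2), there is an $\alpha/2$-good set $Z$ of size $h+s$. Lemma 3.1 gives $\varphi$ and $A$. Let $U$ consist of the vertices outside $A$, $Z$ and the image of $\varphi$. Then $|U|=n-|N[P]|-s$, and $U$ is $\alpha/2$-good by Lemma 2.1(1).

Lemma 3.2 extends $\varphi$ to $H-P$, leaving unused exactly $A$ and an $h$-subset $Z'$ of $Z$. Use Lemma 3.1 to map $P$ onto $A\cup Z'$. All neighbours of $P$ lie in $N(P)$, so no conflict arises. ∎

We now prove Lemma 3.2 in each case. There are $|U|+s$ positions outside $N[P]$, so an extension into $U\cup Z$ that uses all of $U$ automatically uses $s$ vertices of $Z$.

### 4.1. Squares of cycles

Identify the positions with $\mathbb Z_n$. Put $\eta=\alpha/2$ and $\ell=\lceil400/\eta\rceil+3$.

**Claim 4.1.** *Let $W$ be an $\eta$-good set of at least $\sqrt n$ unused vertices. Let $Q$ be a disjoint union of intervals of unembedded positions, each of size at least $\ell$, with $|Q|\le\eta|W|/2$. Then the current partial embedding extends to $Q$ using vertices of $W$.*

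*Proof.* We treat the intervals in turn. The unused part of $W$ is always $\eta/2$-good. Embed the current interval greedily from the left until $\ell$ positions remain. By Lemma 2.1(2), the unused part of $W$ splits into $\eta/4$-good sets $V_1,\dots,V_\ell$. Assign these to the remaining positions, and give each the uniform measure of mass $3+\eta$. Since $(1/3-\eta/4)(3+\eta)\le1$, they form a $(3+\eta)$-chain.

Choose $x_1,x_2,x_\ell,x_{\ell-1}$ greedily in this order; each must avoid at most two forbidden sets. The other $\ell-4$ positions have no neighbours outside these $\ell$ positions, so Lemma 3.4 completes the interval. ∎

*Proof of Lemma 3.2 in case (S).* Let $P=\{j(\ell+5):1\le j\le303h\}$. Consecutive sets $N[p]$, for $p\in P$, are separated by intervals of size $\ell$. Fill these intervals from $U$ using Claim 4.1. The unused set $U'\subseteq U$ is $\alpha/4$-good. The positions still to be treated form an interval $I$ of size $|U'|+s$.

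Let $M=\lfloor|U'|/K\rfloor$, $t=\lfloor(1-\varepsilon)M\rfloor$ and $c=|U'|-tK\le2\varepsilon n$. We have $(t+c+1)\ell\le s$. So we can choose in $I$ a family of $t$ intervals of size $K$, called *segments*, and $c$ single positions, separated from one another and from the ends of $I$ by gaps of size at least $\ell$. The gaps have total size $s$.

Choose disjoint $\alpha/8$-good sets $U_1,\dots,U_K\subseteq U'$ of size $M$, and process the segments in turn. If the remaining parts of $U_1,\dots,U_K$ are all $0$-good, then with uniform measures and the conflicts of the current segment they form a $3$-chain. In that case, embed the segment by a random walk from Lemma 3.3 and remove its vertices. Otherwise, remove a uniformly random vertex from each part.

By Lemma 2.2, in some outcome the second alternative never occurs, so all segments are embedded. Put the $c$ remaining vertices of $U'$ at the single positions. Finally, fill the gaps from $Z$ using Claim 4.1. ∎

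### 4.2. Bounded degree graphs

*Proof of Lemma 3.2 in case (D).* Choose $P$ greedily. Choose also an independent set $P'$ of $\lceil\varepsilon n\rceil$ positions at distance at least $3$ from $P$, and a set $Q\supseteq N[P']$ of $s$ positions disjoint from $N[P]$. Let $J$ consist of the positions outside $N[P]\cup Q$, so that $|J|=|U|$.

Apply Lemma 3.5 with $\eta=\alpha/2$. At most $\varepsilon n$ vertices of $U$ remain. Put them at positions of $P'$, none of which has an embedded neighbour. Exactly $s$ positions outside $P$ remain, and each has degree at most $r$. Embed them in $Z$ by Lemma 2.1(3). ∎

### 4.3. Trees

*Proof of Lemma 3.2 in case (T).* Root $H$, and repeatedly cut off a minimal subtree that has at least $K$ positions and contains all remaining descendants of its root. This partitions $H$ into subtrees, called *pieces*, of size at most $\Delta K$. All but the root piece have size at least $K$. Order the pieces from the top down.

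Let $H_1$ be the shortest initial union of pieces with at least $304(\Delta+1)^4h$ positions. Let $H_3$ be the shortest final union with at least $s+2\varepsilon n$ positions, and let $H_2$ be the rest.

At most $n/K$ positions of $H_1$ have a neighbour outside $H_1$. We can therefore choose $P$ with $N[P]\subseteq H_1$ and with pairwise distances at least $5$. Embed $H_1-N[P]$ in $U$ from the top down. Each position has at most two embedded neighbours when it is reached, so Lemma 2.1(3) applies. The unused set $U'\subseteq U$ is $\alpha/4$-good, and $|H_2|+|H_3|=|U'|+s$.

Take $\ell=\ell(\alpha/16)$ from Lemma 3.6. Call a position of $H_2$ *shallow* if it has depth less than $\ell$ in its piece, and *deep* otherwise. The number $b$ of shallow positions is at most $\Delta^\ell n/K\le\varepsilon n$.

Choose $\Delta K$ disjoint $\alpha/8$-good subsets of $U'$ of size $M=\lfloor|U'|/(\Delta K)\rfloor$. Assign the deep positions to these sets cyclically, piece by piece. Deep positions in the same piece receive different sets. There are at most $|U'|-2\varepsilon n$ deep positions, so each set is assigned at most $(1-\varepsilon)M$ times.

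Embed the pieces of $H_2$ in order by Lemma 3.6. For a deep position, $W_p$ is what remains of its assigned set. For the shallow positions, use disjoint $\alpha/8$-good subsets of the unused part of $Z$, which exist by Lemma 2.1. If some remaining set ceases to be $\alpha/16$-good, abandon the embedding and continue by removing uniformly random vertices. By Lemma 2.2, in some outcome this never happens.

Now $c=|H_3|+b-s\le4\varepsilon n$ vertices of $U'$ remain. Place them at positions of $H_3$ that are not roots of pieces and have pairwise distance at least $3$. This is possible as $\varepsilon\ll\gamma$. Embed the other $s-b$ positions of $H_3$ in $Z$ from the top down. Each again has at most two embedded neighbours when it is reached. ∎

## 5. Absorption

We use the following template of Montgomery [17, Lemma 10.7].

**Lemma 5.1.** *For all sufficiently large $h$ there is a bipartite graph $B$ of maximum degree at most $100$, with classes $X$ and $Y\cup Z_0$, where $|X|=3h$ and $|Y|=|Z_0|=2h$, that has the following property. For each $Z'\subseteq Z_0$ of size $h$, the graph $B[X,Y\cup Z']$ has a perfect matching.*

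A *socket* at a position $p$ is a partial embedding with domain $N(p)$. A vertex *fits* the socket if it can be placed at $p$ to extend it.

**Proposition 5.2.** *Let $W$ be an $\alpha/2$-good set with $|W|\ge n/2$, and let $p$ be a position.*

1. *For any $u,v\notin W$, there is a socket at $p$ inside $W$ that both $u$ and $v$ fit.*
2. *There is a socket at $p$ inside $W$ that at least $100$ vertices of $W$ fit.*

*Proof.* We can order $N(p)$ so that each position has at most $r-1$ earlier neighbours. Indeed, $N(p)$ induces a path in case (S), has at most $r$ elements in case (D), and is independent in case (T).

For part 1, embed $N(p)$ in this order. Each position must avoid at most $r+1$ forbidden sets: one for $u$, one for $v$ and one for each earlier neighbour.

For part 2, embed $p$ first and then $N(p)$. There are at least $|W|/(2r+2)$ choices at each step. By averaging, some socket is fitted by at least $|W|/(2r+2)^{\Delta+1}\ge100$ vertices of $W$. ∎

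*Proof of Lemma 3.1.* Take $B$ from Lemma 5.1 and delete vertices of $Z_0$ until $h+s$ remain. Identify these with $Z$, and identify $Y$ with any $2h$ other vertices of $V$. Choose distinct positions $p_x\in P$ for $x\in X$, and $p_{xv}\in P$ for $xv\in E(B)$. This requires at most $303h$ positions.

We make the following choices one at a time, always from vertices outside $Y\cup Z$ that have not yet been chosen. Only $O(\Delta h)$ vertices are ever excluded, so Proposition 5.2 applies throughout.

- At each $p_x$, choose a socket and distinct vertices $c_{xv}$, for $v\in N_B(x)$, that all fit it.
- At each $p_{xv}$, choose a socket that both $v$ and $c_{xv}$ fit.
- At each other position of $P$, choose a socket and one vertex that fits it, called its *filler*.

The positions of $P$ have pairwise distance at least $4$, so the sockets together form a partial embedding $\varphi$. Let $A$ consist of $Y$, the vertices $c_{xv}$ and the fillers. Then $|A|=302h$.

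Given $Z'$, take a perfect matching of $B[X,Y\cup Z']$. If $xv$ is in the matching, put $c_{xv}$ at $p_x$ and $v$ at $p_{xv}$. For every other edge $xv$ of $B$, put $c_{xv}$ at $p_{xv}$. Put the fillers at their own positions. This maps $P$ onto $A\cup Z'$. ∎

## 6. Almost spanning path cover

In this section we prove Lemmas 3.3 and 3.4.

### 6.1. Rounding up a measure

We first show, by an uncrossing argument, that a set of measure more than $2$ can be given mass $3$ without overloading any complete bipartite graph of conflicts.

**Lemma 6.1.** *Let $W,Y$ be finite sets with positive measures $\mu$, and with a conflict relation between them in which every point conflicts with a set of measure at most $1$. For $S\subseteq Y$, let $T(S)$ be the set of points of $W$ that conflict with all of $S$. Call $S$ a block if $S$ and $T(S)$ are both nonempty. If $\mu(Y)>2$, then there is a measure $\rho\ge\mu$ on $Y$ such that $\rho(Y)\ge3$ and*
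$$\rho(S)+\mu(T(S))\le2\qquad\text{for every block }S.\tag{1}$$

*Proof.* Every block $S$ has $\mu(S)\le1$ and $\mu(T(S))\le1$, so $\mu$ itself satisfies (1). If some point of $Y$ lies in no block, we add the missing mass there. So assume that every singleton is a block.

Let $D\ge1$ be maximal such that $D\mu$ satisfies (1), and let $S_0$ be a block for which equality holds. Among the measures $\rho\ge D\mu$ satisfying (1), choose one with $\rho(Y)$ maximal. Call a block *tight* if it gives equality in (1) for $\rho$. Then:

- every point of $Y$ lies in a tight block;
- every tight block $S$ has $\rho(S)\ge1$;
- $S_0$ is tight, and $\rho=D\mu$ on $S_0$.

Let $S,S'$ be intersecting tight blocks, and write $T=T(S)$ and $T'=T(S')$. The set $S\cap S'$ is a block with $T(S\cap S')\supseteq T\cup T'$. Hence
$$\rho(S\cup S')\ge(2-\mu(T))+(2-\mu(T'))-(2-\mu(T\cup T'))=2-\mu(T\cap T').$$
So either $S\cup S'$ is a tight block, or $T\cap T'=\emptyset$ and $\rho(S\cup S')\ge2$. It follows that any two distinct maximal tight blocks $M,M'$, whether or not they intersect, satisfy
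$$\rho(M\cup M')\ge2.\tag{2}$$

As $\mu(Y)>2$, there are at least three maximal tight blocks. If two of them avoid $S_0$, then (2) gives $\rho(Y)\ge2+\rho(S_0)\ge3$. So suppose that two of them, $M$ and $M'$, meet $S_0$.

If both contain $S_0$, then $\mu(M\cup M')\le2-\mu(S_0)$. The rest of $Y$ therefore has $\mu$-measure at least $\mu(S_0)$, and (2) gives
$$\rho(Y)\ge2+D\mu(S_0)=2+\rho(S_0)\ge3.$$

Otherwise, say $M$ meets $S_0$ without containing it. By the maximality of $M$, the sets $T(M)$ and $T(S_0)$ are disjoint. All their points conflict with any given point of $M\cap S_0$, so their measures sum to at most $1$. Thus $\rho(M)+\rho(S_0)\ge3$. Moreover, $\mu(Y\setminus(M\cup S_0))\ge\mu(M\cap S_0)$. Since $\rho\ge D\mu$, with equality on $S_0$, we obtain
$$\rho(Y)\ge\rho(M)+\rho(S_0)-D\mu(M\cap S_0)+D\mu(M\cap S_0)\ge3.\qquad∎$$

### 6.2. Capacity

Define the nondecreasing function
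$$\kappa(t)=\begin{cases}t&\text{if }0\le t\le1,\\2&\text{if }t>1.\end{cases}$$
For $R\subseteq V_{i-1}\times V_i$ and $x\in V_i$, put $R(x)=\{w:(w,x)\in R\}$. The *capacity* of $R$ is
$$\operatorname{cap}(R)=\sum_{x\in V_i}\mu(x)\,\kappa\big(\mu(R(x))\big).$$
The jump in $\kappa$ reflects the fact that no point conflicts with all of a set of measure more than $1$.

Let $R^+\subseteq V_i\times V_{i+1}$ consist of the compatible pairs $(x,y)$ for which some $w\in R(x)$ is compatible with $y$.

**Lemma 6.2.** *Let $V_0,V_1,V_2$ have measures and conflicts as in a chain, with $\mu(V_1)=\mu(V_2)=3$ and $\mu(V_0)$ arbitrary. Then $\operatorname{cap}(R^+)\ge\operatorname{cap}(R)$ for every $R\subseteq V_0\times V_1$.*

*Proof.* Put
$$X_0=\{x\in V_1:R(x)=\emptyset\},\qquad X_1=\{x\in V_1:0<\mu(R(x))\le1\},$$
$$Y=\{y\in V_2:\mu(R^+(y))\le1\}.$$
Write $a=\mu(X_0)$ and $b=\mu(Y)$. Then
$$6-\operatorname{cap}(R)=2a+\sum_{x\in X_1}\mu(x)\big(2-\mu(R(x))\big),$$
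$$6-\operatorname{cap}(R^+)=\sum_{y\in Y}\mu(y)\big(2-\mu(R^+(y))\big).$$

For $x\in X_1$, let $S_x$ be the set of $y\in Y$ that conflict with all of $R(x)$. Note that $\mu(S_x)\le1$. For $y\in Y$, let $c(y)=\mu\{x\in X_1:y\in S_x\}$, and let $d(y)$ be the measure of the set of points of $V_1\setminus X_0$ that conflict with $y$.

If $x\notin R^+(y)$, then $x\in X_0$, or $x$ conflicts with $y$, or $x\in X_1$ and $y\in S_x$. Therefore
$$2-\mu(R^+(y))\le a-1+d(y)+c(y)\qquad(y\in Y).\tag{3}$$
Double counting gives
$$\sum_{y\in Y}\mu(y)d(y)\le\min\{b,3-a\},\qquad\sum_{y\in Y}\mu(y)c(y)=\sum_{x\in X_1}\mu(x)\mu(S_x).$$
Summing (3) over $Y$ with weights $\mu(y)$ now yields
$$\operatorname{cap}(R)-\operatorname{cap}(R^+)\le\min\{a(b-2),\,(1-a)(3-b)\}-\Sigma,\tag{4}$$
where
$$\Sigma=\sum_{x\in X_1}\mu(x)\big(2-\mu(R(x))-\mu(S_x)\big)\ge0.$$

If $b\le2$ or $a\ge1$, then the right-hand side of (4) is at most $0$. So assume that $b>2$ and $a<1$. The left-hand side of (3) is at least $1$, and $d(y)\le1$. Hence $c(y)\ge1-a$ for all $y\in Y$.

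Apply Lemma 6.1 to the conflicts between $V_0$ and $Y$, and put $\nu=\rho-\mu\ge0$. Then $\nu(Y)\ge3-b$. Each nonempty $S_x$ is a block with $T(S_x)\supseteq R(x)$. So for all $x\in X_1$,
$$2-\mu(R(x))-\mu(S_x)\ge\nu(S_x).$$
Consequently
$$\Sigma\ge\sum_{x\in X_1}\mu(x)\nu(S_x)=\sum_{y\in Y}\nu(y)c(y)\ge(1-a)(3-b),$$
and the lemma follows from (4). ∎

### 6.3. Uniform marginals

*Proof of Lemma 3.3.* By the separating hyperplane theorem, it suffices to show that for all functions $w_i:V_i\to\mathbb R$ there is a walk with
$$\sum_iw_i(x_i)\le\sum_i\overline w_i,\qquad\text{where }\ \overline w_i=\tfrac13\sum_{x\in V_i}\mu(x)w_i(x).$$
By adding constants, we may assume that $w_i\ge0$. Prepend two sets $V_{-1},V_0$ of mass $3$ with no conflicts and zero weights.

For $f:V_{i-1}\times V_i\to[0,\infty]$, define
$$\Phi(f)=\frac16\int_0^\infty\big(6-\operatorname{cap}(\{f\le t\})\big)\,dt.$$
The empty set has capacity $0$, so $\min f\le\Phi(f)$. Adding $w_i(x)$ to every value $f(\cdot,x)$ increases $\Phi(f)$ by exactly $\overline w_i$. This follows by considering the contribution of each $x\in V_i$ to the integral separately.

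Let $f_i(x,y)$ be the least total weight of a walk up to $V_i$ that ends in $x,y$, or $\infty$ if there is none. Then $\Phi(f_0)=0$. Put $g(x,y)=f_{i+1}(x,y)-w_{i+1}(y)$. For every $t\ge0$ we have $\{g\le t\}=\{f_i\le t\}^+$. Lemma 6.2 therefore gives $\Phi(g)\le\Phi(f_i)$, and so
$$\Phi(f_{i+1})\le\Phi(f_i)+\overline w_{i+1}.$$
Hence $\min f_L\le\Phi(f_L)\le\sum_i\overline w_i$, as required. ∎

### 6.4. Connections

*Proof of Lemma 3.4.* Write $q=3+\eta$. Let $R_2=\{(x_1,x_2)\}$ and $R_{i+1}=R_i^+$. Thus $R_i$ is the set of final pairs of walks up to $V_i$ that start with $x_1,x_2$.

Put $\psi_i(x)=\kappa(\mu(R_i(x)))$. Let $c_i^-$ and $c_i^+$ be the minimum and maximum of $\sum_x\mu'(x)\psi_i(x)$ over measures $0\le\mu'\le\mu$ on $V_i$ of mass $3$. Apply Lemma 6.2 with any such measures on $V_i$ and $V_{i+1}$, discarding null points. As $\kappa$ is nondecreasing, we obtain
$$0\le c_i^-\le c_i^+\le c_{i+1}^-\le6.\tag{5}$$

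We need the following observation.

$(*)$ *Suppose that $A,B\subseteq V_i$ each have measure at least $\eta/2$, and that $\min_A\psi_i-\max_B\psi_i\ge d>0$. Then $c_i^+-c_i^-\ge d\eta/2$.*

To see this, take measures $\mu_A,\mu_B\le\mu$ of mass $\eta/2$ supported on $A$ and $B$ respectively. Take also $\mu_0\le\mu-\mu_A-\mu_B$ of mass $3-\eta/2$, and compare $\mu_0+\mu_A$ with $\mu_0+\mu_B$.

Each pair in $R_i$ can be continued by a set of points of measure at least $q-2=1+\eta$. In particular, $R_4$ has product measure at least $1$. Since $\kappa(t)\ge t/2$ for $t\le4$, taking $\mu'=3\mu/q$ shows that $c_4^+\ge3/8$. So for every $i\ge4$ we have $c_i^+\ge3/8$, and hence
$$\mu\{\psi_i\ge1/16\}\ge3/32\ge\eta/2.$$

By (5), there is $i$ with $4\le i\le400/\eta$ such that both $c_i^+-c_i^-$ and $c_{i+1}^+-c_{i+1}^-$ are less than $\eta/32$. Then $(*)$ gives $\mu\{\psi_i=0\}<\eta/2$. So $R_{i+1}$ has product measure at least
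$$(q-\eta/2)(1+\eta)\ge q+q\eta/2.$$
On the other hand, this product measure is at most $q+q\,\mu\{\psi_{i+1}=2\}$. Thus $\mu\{\psi_{i+1}=2\}\ge\eta/2$.

Applying $(*)$ again gives $\mu\{\psi_{i+1}\le1\}<\eta/2$, so $c_{i+1}^+=6$. As $L-1\ge i+2$, it follows from (5) that $c_{L-1}^-=6$. Hence $\psi_{L-1}=2$ everywhere. In particular $\mu(R_{L-1}(x_{L-1}))>1$, so some point of this set is compatible with $x_L$. Therefore $(x_{L-1},x_L)\in R_L$. ∎

## 7. Almost spanning embeddings of bounded degree graphs and trees

### 7.1. Bounded degree graphs

In a random ordering of $H$, the number of earlier neighbours of a position is uniformly distributed. Lin and Yang [16] combine this fact with Brouwer's theorem to balance a homomorphism into a reduced graph of bounded order. We also use a random ordering and a fixed point. However, unboundedly many digraphs need not have a common regular partition, so we match positions directly to vertices within small random groups.

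*Proof of Lemma 3.5.* Put $\xi=\varepsilon/5$ and $k=\lceil\log^2n\rceil$.

**Step 1: times.** Let $T_0=\lceil10r/\eta\rceil$. Give each $p\in J$ an independent uniformly random number in $[T_0]$, and break ties using a fixed proper $(r+1)$-colouring of $H$. This assigns *times* $t(p)\in[T]$, where $T=(r+1)T_0$, and adjacent positions receive different times. Let $b(p)$ count the neighbours of $p$ that are already embedded, or lie in $J$ and have an earlier time.

Suppose that $p$ has no embedded neighbour. Its number ties with that of a neighbour with probability at most $r/T_0$. Comparing with a uniformly random ordering gives
$$\mathbb P(b(p)<j)\ge\frac j{r+1}-\frac\eta{10}\qquad(1\le j\le r).$$
Each random number affects at most $r+1$ of the values $b(p)$. By Chebyshev's inequality, we can fix the times so that, for each $j\in[r]$, at least $(j/(r+1)-\eta/4)|J|$ positions have $b(p)<j$.

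**Step 2: groups.** Let $g=\lfloor|J|/k\rfloor$. Choose uniformly at random disjoint *groups* $J_1,\dots,J_g\subseteq J$ and $U_1,\dots,U_g\subseteq U$, all of size $k$. Positions outside the groups will not be embedded. Put $\sigma=(1/(r+1)-\eta/2)k$. By Hoeffding's inequality, with high probability the following hold for all $i$.

- (a) Every forbidden set contains at most $\sigma$ vertices of $U_i$.
- (b) For each $j\in[r]$, at least $j\sigma$ positions $p\in J_i$ have $b(p)<j$.

Let $\Gamma_i$ be obtained from $H[J]$ by adding all pairs that lie inside a group $J_{i'}$ with $i'\ne i$. Call $i$ *clean* if any two distinct positions of $J_i$ have distance more than $4T+1$ in $\Gamma_i$.

If $i$ is not clean, take a shortest path in $\Gamma_i$ between two positions of $J_i$. Its added edges are pairwise disjoint and avoid its ends. There are $O(n^{a+1})$ candidates for such a path with $a$ added edges, where $a\le4T+1$. Each candidate occurs with probability $O((k/n)^{a+2})$. So $i$ is clean with probability $1-o(1)$. Fix groups that satisfy (a) and (b) and for which at least $(1-\xi)g$ indices are clean.

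**Step 3: a random process.** Let $\theta=(\theta_v)$ assign a probability distribution on $[T]$ to each vertex $v\in U_1\cup\dots\cup U_g$. Give these vertices independent *labels* $\tau(v)$ with distributions $\theta_v$.

For $t=1,\dots,T$ in turn, do the following for each $i$. For each $p\in J_i$ with $t(p)=t$, let $L_p$ be the set of vertices of $U_i$ that are compatible with all currently embedded neighbours of $p$. Form the bipartite graph joining each such $p$ to the vertices of $L_p$ with label $t$. Extend the embedding by a maximum matching of this graph, chosen by a fixed rule.

This produces a partial embedding. By (a), we always have
$$|U_i\setminus L_p|\le b(p)\sigma.\tag{6}$$
The probabilities $\lambda_p(L)=\mathbb P(L_p=L)$ are polynomials in $\theta$.

We claim that if $i$ is clean, then the sets $L_p$ for $p\in J_i$ and the labels in $U_i$ are mutually independent. Consider walks from $p$ that alternate between two kinds of step. The first moves to a neighbour in $H$ with an earlier time. The second moves to a position with the same group and time, possibly the current one. These walks have length at most $2T$, and $L_p$ is determined by the labels in those $U_{i'}$ for which some such walk enters $J_{i'}$ by a step of the first kind.

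No such walk from $p\in J_i$ re-enters $J_i$. Indeed, its first re-entry would be at a position with an earlier time than $p$, contradicting cleanness. Cleanness also shows that walks from distinct positions of $J_i$ cannot enter the same group. This proves the claim.

**Step 4: plans.** A *plan* for $\theta$ consists of numbers $z_p(L,v)\in[0,1/(\xi k)]$, indexed by $i\in[g]$, $p\in J_i$, $L\subseteq U_i$ and $v\in U_i$, that vanish unless $v\in L$. Writing
$$y_v(t)=\sum_{p\in J_i:\,t(p)=t}\ \sum_L\lambda_p(L)\,z_p(L,v)\qquad(v\in U_i),$$
we require that, for all $i$, $p$, $L$ and $v$,
$$\sum_{u\in U_i}z_p(L,u)\le1,\qquad\sum_ty_v(t)\le1,\qquad\sum_{u\in U_i}\sum_ty_u(t)\ge(1-\xi)k.$$

We show that every $\theta$ has a plan. Fix $i$ and form a network as follows. The source is joined to each pair $(p,L)$ with capacity $\lambda_p(L)$. Each $(p,L)$ is joined to every $v\in L$ with capacity $\lambda_p(L)/(\xi k)$. Each $v\in U_i$ is joined to the sink with capacity $1$. A flow of value at least $(1-\xi)k$ gives the required numbers, on dividing the flow from $(p,L)$ to $v$ by $\lambda_p(L)$ whenever this is nonzero.

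Consider a cut, and let $A\subseteq U_i$ be the set of vertices on its sink side. The cut has capacity at least
$$k-|A|+\sum_{p\in J_i}\mathbb E\min\Big\{1,\frac{|L_p\cap A|}{\xi k}\Big\}.\tag{7}$$
This is at least $(1-\xi)k$ if $|A|<\xi k$. Otherwise, let $j\ge1$ be minimal with $j\sigma>|A|-\xi k$. By (6), every $p$ with $b(p)<j$ contributes $1$ to the sum in (7). If $j>r$, then all $k$ positions do so. If $j\le r$, then by (b) at least $j\sigma>|A|-\xi k$ positions do. In both cases (7) is at least $(1-\xi)k$. The max-flow min-cut theorem now gives the flow.

**Step 5: a fixed point.** Let $\Psi(\theta)$ be the set of $\theta'$ for which some plan for $\theta$ satisfies $y_v(t)\le\theta'_v(t)$ for all $v$ and $t$. This set is nonempty by Step 4. It is convex because, for fixed $\theta$, the conditions are linear in $(z,\theta')$. The graph of $\Psi$ is closed because the $z_p(L,v)$ are bounded and the $\lambda_p(L)$ are continuous in $\theta$.

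By Kakutani's theorem, there is $\theta$ with a plan such that
$$y_v(t)\le\theta_v(t)\qquad\text{for all }v\text{ and }t.\tag{8}$$
We run the process with this $\theta$.

**Step 6: the size of the matchings.** Fix a clean $i$ and a time $t$. For $p\in J_i$ with $t(p)=t$, and $v\in U_i$ with $\theta_v(t)\ge\xi/T$, put
$$X_{pv}=z_p(L_p,v)\,\frac{\mathbf 1[\tau(v)=t]}{\theta_v(t)}.$$
These weights are supported on the bipartite graph of Step 3. They lie in $[0,\omega]$, where $\omega=T/(\xi^2k)=o(1)$. By independence and (8),
$$\mathbb E\sum_{p,v}X_{pv}\ge\sum_{v\in U_i}y_v(t)-\frac{\xi k}T.$$

Given $L_p$, the sum $\sum_vX_{pv}$ has independent terms and mean at most $1$. Given $\tau(v)$, the same is true of $\sum_pX_{pv}$, by (8). Each of these sums therefore has conditional variance at most $\omega$, and so its expected excess over $1$ is at most $\sqrt\omega$.

Removing all the excesses leaves a fractional matching. A bipartite graph has a matching at least as large as any of its fractional matchings. Summing over $t$, the expected number of positions of $J_i$ that are embedded is at least
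$$(1-2\xi)k-2Tk\sqrt\omega\ge(1-3\xi)k.$$
Summing over clean $i$, some outcome embeds at least $(1-\xi)(1-3\xi)gk\ge|J|-\varepsilon n$ positions. ∎

### 7.2. Trees

*Proof of Lemma 3.6.* Let $u_p$ be the uniform distribution on $W_p$. We choose the images from the top down, each from a distribution that depends on the image of its parent. Write $\pi_p$ for the law of the image of $p$. Choose the image of the root uniformly from the compatible vertices of its set.

Let $p'$ be a child of $p$. For $B\subseteq W_{p'}$, let $C(B)$ be the set of vertices of $W_p$ that are compatible with some vertex of $B$. Let $\theta\in[0,1]$. By the fractional form of Hall's theorem, we can arrange that $\pi_{p'}\ge\theta u_{p'}$, provided that
$$\pi_p(C(B))\ge\theta\,u_{p'}(B)\qquad\text{for all }B.\tag{9}$$
Any mass of $\pi_p$ that is left over is sent to arbitrary compatible vertices.

If $u_{p'}(B)>1/2-\eta$, then $C(B)=W_p$ and (9) holds. For every other nonempty $B$, we have $u_p(C(B))\ge1/2+\eta$. If $p$ is the root, then $\pi_p\ge u_p$ on a set of $u_p$-measure at least $1/2+\eta$, so (9) holds with $\theta=2\eta$. If instead $\pi_p\ge\theta_0u_p$, then (9) holds with $\theta=\min\{1,(1+2\eta)\theta_0\}$.

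Thus $\theta=1$ from some depth $\ell(\eta)$ onwards, and then $\pi_p=u_p$. ∎

## 8. Concluding remarks

### 8.1. Higher powers

We have not been able to determine the pattern threshold for $C_n^k$ when $k\ge3$, and we expect it to be $(k/(k+1)+o(1))n$. The absorption argument of Section 5 works at that degree for every $k$. What is missing are the analogues of Lemmas 3.3 and 3.4 for chains with conflicts at all distances up to $k$, and with masses $k+1$ and $k+1+\eta$ respectively. By [3], the analogue of Lemma 3.3 holds when the conflicts come from a correspondence colouring.

### 8.2. Improving the linear error

All our results have a linear error term. A construction presented in [2] shows that the exact pattern threshold for Hamilton cycles exceeds Dirac's bound when $n$ is even. It would be interesting to find the exact threshold in Theorem 1.1. One could also ask whether Theorem 1.3 holds for trees of maximum degree $o(n/\log n)$, as its transversal counterpart does [18].
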